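\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\tG}{\widetilde{\mathbf{G}}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}

\title{Commutative $p$-bases of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $p$-base of a finite group is a subset which generates a $p$-group and has $p$-nilpotent centralizer. Sambale introduced this notion in 2021, and the strong form of his conjecture predicts that two commuting elements always suffice. We show that this is false: it fails for $J_4 \wr C_2$ when $p=3$ and for $\Th \wr C_2$ when $p=5$. We then prove that the prediction is correct up to the value of the constant. There is an absolute constant $c$ such that, for every prime $p$, every finite group has an abelian $p$-subgroup of rank at most $c$ with $p$-nilpotent centralizer. The proof uses the classification of finite simple groups.
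\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $p$ be a prime. In \cite{Sam}, Sambale calls a subset $\Delta \subseteq G$ a \textit{$p$-base} if $\langle \Delta \rangle$ is a $p$-group and $C_G(\Delta)$ has a normal $p$-complement. The motivation comes from linear groups. If a $p'$-group $K$ acts faithfully on an $\FF_p$-space $V$, then the $p$-bases of $V \rtimes K$ are exactly the bases for $K$ on $V$. Halasi and Podoski \cite{HP} show that in this situation there is a base of size $2$, improving the bound $94$ of Gluck and Magaard \cite{GM}. Using work of Halasi and Mar\'oti \cite{HM}, Sambale proves that every $p$-solvable group has a $p$-base of size $3$, and of size $2$ if $p \ge 5$. He also finds $p$-bases of size $2$ in several other families, including the general and special linear groups.

A $p$-base is \textit{commutative} if its elements commute with each other, as they do in $V \rtimes K$. Sambale conjectures that a $p$-base of size $2$ always exists and, more strongly, that it can be chosen to be commutative. This paper is about the stronger statement. We disprove it (Theorem \ref{t:counter}), and we show that it becomes true for all groups and all primes once $2$ is replaced by a suitable absolute constant (Theorem \ref{t:main}). We know of no earlier bound of this kind for commutative $p$-bases, even for $p$-solvable groups.

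\section{Main results}\label{s:main}

Apart from algebraic groups, all groups are finite. Write $\beta_p(G)$ for the least size of a commutative $p$-base of $G$. This is the least rank of an abelian $p$-subgroup with $p$-nilpotent centralizer. Such subgroups exist, since by Burnside's transfer theorem any maximal abelian $p$-subgroup is one. For each $p$-element $u \in G$ we have
\begin{equation}\label{e:step}
\beta_p(G) \le 1+\beta_p(C_G(u)).
\end{equation}
The commutative form of the conjecture in \cite{Sam} is the following:

\begin{Conj}[Sambale]\label{c:sam}
For every finite group $G$ and every prime $p$, we have $\beta_p(G) \le 2$.
\end{Conj}

Our first result gives counterexamples built from two sporadic groups.

\begin{Thm}\label{t:counter}
We have $\beta_3(J_4 \wr C_2)=\beta_5(\Th \wr C_2)=3$. In particular, Conjecture \ref{c:sam} is false.
\end{Thm}

Both groups have $p$-bases consisting of two non-commuting elements, so they do not contradict the weaker form of the conjecture. Our second result limits how badly Conjecture \ref{c:sam} can fail.

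\begin{Thm}\label{t:main}
There is an absolute constant $c$ such that $\beta_p(G) \le c$ for every finite group $G$ and every prime $p$.
\end{Thm}

\begin{Cor}\label{c:constrained}
If $C_G(O_p(G)) \le O_p(G)$ then $G$ has an abelian $p$-subgroup of rank at most $c$ whose centralizer is a $p$-group.
\end{Cor}

We do not make $c$ explicit. We do not know whether $c=3$ is possible, or whether Conjecture \ref{c:sam} fails for any prime other than $3$ and $5$.

We now explain why bounds on the base sizes of linear groups do not immediately give Theorem \ref{t:main}. Commuting elements of a quotient of $G$ need not have commuting preimages. A single $p$-element always lifts, so we choose the members of a base one at a time, using (\ref{e:step}). The price is that by the time the second element is chosen, the relevant linear group may have been replaced by a subgroup and its module by a composition factor, and the remaining vectors of the original base are then of no use. We therefore introduce an invariant of a module, its \textit{depth}, which allows for such a replacement after every choice. We prove that it is absolutely bounded for $p$-solvable groups.

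\subsection*{Structure of the paper}
In Section \ref{s:counter} we prove Theorem \ref{t:counter}. In Section \ref{s:depth} we define depth and relate it to centralizers in $p$-solvable groups (Proposition \ref{p:transfer}). In Section \ref{s:linear} we bound it (Theorem \ref{t:depth}). In Section \ref{s:simple} we show that boundedly many commuting $p$-elements have $p$-solvable centralizer (Proposition \ref{p:tosolv}), and we deduce Theorem \ref{t:main} and Corollary \ref{c:constrained}.

\section{Two wreath products}\label{s:counter}

Let $(L,p)$ be $(J_4,3)$ or $(\Th,5)$. We need the following facts, which are part of the description by Ruiz and Viruel of the fusion systems on extraspecial groups \cite[Table 1.2]{RV}:
\begin{itemize}
\item[(a)] a Sylow $p$-subgroup $S$ of $L$ is extraspecial of order $p^3$ and exponent $p$;
\item[(b)] the subgroups $E$ of order $p^2$ in $L$ are all conjugate, and $N_L(E)/C_L(E) \cong \GL_2(p)$.
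\end{itemize}

\begin{Lem}\label{l:unique}
A commuting pair of $p$-elements of $L$ is a $p$-base if and only if it generates a group of order $p^2$. Any two such ordered pairs are conjugate in $L$.
\end{Lem}

\begin{proof}
By (a), a cyclic $p$-subgroup $A$ lies in an elementary abelian group $E$ of order $p^2$. By (b), some element of $C_L(A)$ induces an automorphism of order $2$ on $E$. As $E \le C_L(A)$ and $p$ is odd, $C_L(A)$ is not $p$-nilpotent.

A non-cyclic abelian $p$-subgroup $E$ has order $p^2$. Since $|Z(S)|=p$, it is a central Sylow $p$-subgroup of $C_L(E)$, which is therefore $p$-nilpotent. The last statement follows from (b), because $\GL_2(p)$ is transitive on the ordered bases of $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:counter}]
Let $G=L \wr C_2$. All $p$-elements of $G$ lie in $L \times L$. Suppose that $(x_1,x_2)$ and $(y_1,y_2)$ form a commutative $p$-base. Their centralizer contains $C_L(x_1,y_1) \times C_L(x_2,y_2)$, so each $(x_i,y_i)$ is a $p$-base of $L$. By Lemma \ref{l:unique}, after conjugating in $L \times L$ we may assume that $x_1=x_2$ and $y_1=y_2$, and that $E:=\langle x_1,y_1 \rangle$ has order $p^2$. The centralizer now contains $E \wr C_2$, which is not $p$-nilpotent. Hence $\beta_p(G) \ge 3$.

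Conversely, if $E=\langle x,y \rangle$ has order $p^2$, then $(x,x)$, $(y,y)$ and $(x,1)$ commute, and their centralizer is the $p$-nilpotent group $C_L(E) \times C_L(E)$.
\end{proof}

If $S=\langle s,t \rangle$, then $(s,x)$ and $(t,y)$ have centralizer $C_L(S) \times C_L(E)$. This is the non-commutative $p$-base mentioned in Section \ref{s:main}.

\section{Centralizers in $p$-solvable groups}\label{s:depth}

In this section and the next, modules are finite-dimensional over $\FF_p$, and $H_a$ denotes the stabilizer of $a$ in $H$. We define the \textit{depth} $d(H,V)$ of an $H$-module $V$ recursively:
\begin{itemize}
\item[(1)] $d(H,V) \le 0$ if every composition factor of $V$ is trivial;
\item[(2)] $d(H,V) \le k+1$ if, for every $K \le H$ and every composition factor $U$ of $V|_K$, there is $a \in U$ with $d(K_a,U) \le k$.
\end{itemize}
Each condition is inherited by subgroups and subquotients, and implies the next (take $a=0$). Thus $d(H,V)$ is well defined as the least such $k \ge 0$. It depends only on the image of $H$ in $\GL(V)$, and by the Jordan--H\"older theorem it is the largest depth of a composition factor of $V$.

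For a $p$-solvable group $G$, let $d(G)$ be the largest value of $d(G,V)$ over the $p$-chief factors $V$ of $G$ (or $0$ if there are none). This does not increase on passing to subgroups or quotients. If $d(G)=0$ then all $p$-chief factors are central, so $G$ is $p$-nilpotent.

\begin{Prop}\label{p:transfer}
Let $G$ be $p$-solvable with $d(G) \le k+1$. Then $G$ has a $p$-element $u$ with $d(C_G(u)) \le k$. Consequently $\beta_p(G) \le d(G)$.
\end{Prop}

\begin{proof}
We first prove the following claim. \textit{Let $H$ be $p$-solvable with $d(H) \le k$, acting affinely on an affine space $\mathcal{A}$ over a module $W$ with $d(H,W) \le k+1$. Then $d(H_x,W) \le k$ for some $x \in \mathcal{A}$.}

We use induction on $\dim W$. Let $W_1$ be a maximal submodule, put $U=W/W_1$, and let $\bar H$ be the group induced by $H$ on $\mathcal{A}/W_1$. If $\bar H$ contains a non-trivial translation then it contains all translations, as $U$ is irreducible. In this case $U$ is isomorphic to a chief factor of $H$, so $d(H,U) \le k$. Otherwise $\bar H$ acts faithfully on $U$. If $\bar H \ne 1$ then $O_{p'}(\bar H) \neq 1$, and this subgroup has a unique fixed point on $\mathcal{A}/W_1$. So $\bar H$ has a fixed point, and $\mathcal{A}/W_1$ is isomorphic to $U$ as an $H$-set. In either case there is $y \in \mathcal{A}/W_1$ with $d(H_y,U) \le k$. The claim follows by applying induction to $H_y$ acting on the fibre over $y$, which is an affine space over $W_1$.

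We now use induction on $|G|$. Let $V$ be a minimal normal subgroup. Choose a $p$-element $u_0 \in G$ such that $H:=C_{G/V}(u_0V)$ has $d(H) \le k$. If $V$ is a $p'$-group we may take $u=u_0$.

Suppose that $V$ is a $p$-group. The $V$-conjugacy classes in $u_0V$ form an affine space over $W=V/[V,u_0]$, on which $H$ acts affinely. The stabilizer of the class of $u$ is $C_G(u)V/V$. By the claim, there is $u \in u_0V$ with $d(C_G(u),W) \le k$. The exact sequence of $C_G(u)$-modules
$$0 \longrightarrow C_V(u) \longrightarrow V \xrightarrow{\ u-1\ } V \longrightarrow W \longrightarrow 0$$
shows that $C_V(u)$ and $W$ have the same composition factors. Since $C_G(u)/C_V(u)$ embeds in $H$, we obtain $d(C_G(u)) \le k$. The last assertion follows from (\ref{e:step}).
\end{proof}

Next we bound the depth of modules induced from subgroups of small index.

\begin{Lem}\label{l:coprime}
Let $K$ be a $p'$-group and $B$ be a subgroup of index $n$, where $n(n-1)<p^i$ for an integer $i \ge 0$. Let $W$ be a $B$-module such that the image of $B$ in $\GL(W)$ has a normal series with $j$ cyclic factors. Then $d(K,\Ind_B^K W) \le i+j$.
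\end{Lem}

\begin{proof}
Say that such an induced module has \textit{type} $(i,j)$. A module of type $(0,0)$ is trivial, and we use induction on $i+j$. By Mackey's formula, a module of type $(i,j)$ restricts to any subgroup as a direct sum of modules of type $(i,j)$. It therefore suffices to take an irreducible submodule $U$ of $\Ind_B^K W=W_1 \oplus \cdots \oplus W_n$ and find $a \in U$ with $d(K_a,U)<i+j$. We may assume that $W$ is irreducible. The projections $\pi_l:U \rightarrow W_l$ are then surjective. For any $a$, the restriction of $\Ind_B^K W$ to $K_a$ is a direct sum of induced modules, one for each orbit of $K_a$ on $\{1,\ldots,n\}$.

Suppose that $j \ge 1$. By averaging, there is $a \in U$ such that $\pi_l(a)=0$ for at most $n/p$ values of $l$. An orbit of such values can exist only if $i \ge 1$, and it gives a summand of type $(i-1,j)$. A cyclic normal subgroup of an irreducible linear group acts semiregularly on the non-zero vectors. Hence every other orbit gives a summand of type $(i,j-1)$.

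Suppose that $j=0$. Then the $\pi_l$ are linear forms permuted by $K$, and after enlarging $B$ we may assume that they are distinct. By averaging, there is $a \in U$ such that $\pi_l(a)=\pi_{l'}(a)$ for at most $n(n-1)/p$ ordered pairs $l \neq l'$. Since $\pi_l(a)$ is constant on each orbit of $K_a$, every summand has type $(i-1,0)$. In both cases the result follows by induction.
\end{proof}

Call an $H$-module \textit{$t$-small} if it has the form $\Ind_B^H W$, where $|H:B| \le p^t$ and $B$ induces a metacyclic group on $W$.

\begin{Lem}\label{l:small}
If $H$ is $p$-solvable and $V$ is $t$-small, then $d(H,V) \le (2t+2)(2t+3)$.
\end{Lem}

\begin{proof}
Set $k=2t+2$. By Mackey's formula and Lemma \ref{l:coprime}, $d(K,V) \le k$ for every $p'$-subgroup $K$ of $H$. The core of $B$ induces a metabelian group on $V$. The quotient of $H$ by this core has Sylow $p$-subgroups of exponent at most $p^t$, and so has $p$-length at most $2t$ by \cite{HH} and \cite{Gro}. Thus the image of $H$ in $\GL(V)$ has a normal series whose factors are $p$-groups or $p'$-groups, with $\ell \le 2t+3$ factors of the second kind.

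We show by induction on $\ell$ that these two properties imply $d(H,V) \le k\ell$. This is clear if $\ell=0$. Since $p'$-subgroups of a quotient of $H$ lift to $p'$-subgroups of $H$, we may assume that $V$ is irreducible and faithful and that $H \ne 1$. The first non-trivial term $N$ of the series is then a $p'$-group, so $d(N,V) \le k$. It is enough to prove, for every $K \le H$ and every subquotient $U$ of $V|_K$, that
$$d(K \cap N,U) \le i \quad \Longrightarrow \quad d(K,U) \le i+k(\ell-1).$$
If $i=0$ then $K \cap N$ acts trivially on $U$, and we use induction on $\ell$. Let $i>0$, let $K' \le K$ and let $U'$ be a composition factor of $U|_{K'}$. Write $U'$ as a direct sum of irreducible modules $U_l$ for $N':=K' \cap N$. Choose $a_l \in U_l$ with $d(N'_{a_l},U_l) \le i-1$, and put $a=\sum a_l$. Then $d(K'_a \cap N,U') \le i-1$. By induction on $i$ we have $d(K'_a,U') \le i-1+k(\ell-1)$, as needed.
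\end{proof}

\section{Vector stabilizers in $p$-solvable linear groups}\label{s:linear}

Our aim is to show that, after a single choice of vector, only small modules remain. We treat permutation groups and primitive linear groups separately.

\begin{Lem}\label{l:subset}
There is an absolute constant $t$ with the following property. If a $p$-solvable group acts transitively on a set $\Omega$, then $\Omega$ has a subset whose stabilizer has all its orbits of length at most $p^t$.
\end{Lem}

\begin{proof}
Put $s=\max(p,5)$. A $p$-solvable group has no section $A_s$. By \cite[Theorem 2.3]{HP}, any set on which it acts has a colouring with $s$ colours which is preserved only by the kernel of the action.

We may assume that $|\Omega| \ge s$. Let $\Delta_0$ be a block which is maximal subject to $|\Delta_0|<s$, and let $\Delta_1$ be a minimal block properly containing it. The stabilizer of $\Delta_1$ induces a primitive group $X$, of degree $n$ say, on the translates of $\Delta_0$ in $\Delta_1$. Fix a colouring as above of the set of translates of $\Delta_1$, with colours $1,\ldots,s$.

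For primitive groups of degree $n$ not containing $A_n$, the proportion of subsets with trivial stabilizer tends to $1$ as $n \rightarrow \infty$ \cite{Cam}, and the order is at most $50n^{\sqrt{n}}$ \cite{Mar}. So there is an absolute constant $n_0 \ge 5$ such that, if $n>\max(p,n_0)$, then $X$ has at least $n \ge s$ regular orbits on subsets. In this case pick $s$ of these orbits. In each translate of $\Delta_1$ of colour $i$, take a union of translates of $\Delta_0$ which corresponds to the $i$th orbit. The stabilizer of the resulting subset of $\Omega$ preserves the colouring. It therefore fixes every translate of $\Delta_1$, and then every translate of $\Delta_0$.

If $n \le \max(p,n_0)$, take $i$ points in each translate of $\Delta_1$ of colour $i$. This is possible since $|\Delta_1| \ge s$. The stabilizer of the resulting subset fixes every translate of $\Delta_1$. In both cases its orbits have length at most $s\max(p,n_0)$.
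\end{proof}

The next proof is a count of fixed vectors of a familiar kind; compare \cite{GM} and \cite{LSh}.

\begin{Prop}\label{p:primitive}
There is an absolute constant $t$ such that every primitive $p$-solvable group $H \le \GL(U)$ satisfies one of the following:
\begin{itemize}
\item[(1)] $H$ has at least two regular orbits on $U$;
\item[(2)] $U$ embeds in a $t$-small module.
\end{itemize}
\end{Prop}

\begin{proof}
All implied constants are absolute, and logarithms without a subscript are to base $2$. Every normal subgroup of $H$ acts homogeneously, and $O_p(H)=1$. Let $Z$ be a maximal abelian normal subgroup and $C=C_H(Z)$. Then $Z$ is cyclic and spans a field $\FF_q$, over which $U$ has dimension $n$, say. The group $H/C$ embeds in the Galois group of $\FF_q$, so $|H| \le q^2|C:Z|$.

Every abelian normal subgroup of $H$ contained in $C$ lies in $Z$. Hence $R:=F(C)$ has class at most $2$ and centre $Z$. The components $L_1,\ldots,L_s$ of $C$ are $p'$-groups with $C_U(L_i)=0$, and $C_C(RL_1\cdots L_s)=Z$. An absolutely irreducible constituent of $U$ for $RL_1 \cdots L_s$ has dimension $ed_1\cdots d_s \le n$. Here $e^2=|R:Z|$, and $d_i \ge 2$ is the degree of an ordinary irreducible character of $L_i$.

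Call $L_i$ \textit{large} if $L_i/Z(L_i) \cong A_{m_i}$ with $m_i \ge 8$. Then $m_i<p$ and $d_i \ge m_i-1$. Let $m$ be the greatest $m_i$, or $1$ if no component is large, and set
$$w=2n/m, \qquad \lambda=1+\log w.$$
If we omit from $ed_1 \cdots d_s$ one factor $d_i$ with $m_i=m$ (when there is one), the remaining product is at most $w$. In particular $s \le \lambda$. If $L_i$ is not large, the bounds of \cite{LaS} give $\log|\Aut(L_i)|=O((\log d_i)^2)$ and show that the Lie rank of $L_i$, if it has one, is $O(\lambda)$. By \cite{GS}, $L_i$ is then generated by $O(\lambda)$ conjugates of any non-central element; if $L_i$ is large, $m_i$ conjugates suffice. The number of automorphisms of $R$ centralizing $Z$ is $2^{O(\lambda^2)}$. Therefore
\begin{equation}\label{e:order}
|C:Z| \le 2^{O(\lambda^2)}\prod_{L_i \text{ large}} m_i! \qquad \mbox{and} \qquad \log_q|H|=O(m\lambda^2).
\end{equation}

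For $h \in H$ put $\nu(h)=\log_q|U:C_U(h)|$. Then $\nu([h,x]) \le 2\nu(h)$ for all $x \in H$. Moreover $n \le \sum \nu(h_l)$ whenever the $h_l$ generate a group with no non-zero fixed vector. Let $D$ consist of the elements of $C$ which normalize every component and centralize both $R$ and every component which is not large.

\smallskip
\noindent\underline{Case 1: $h \notin D$ or $1 \neq h \in Z$.} If $h \in Z$ or $h$ does not centralize $R$, then one of $h$, $[h,x]$, $[h,x,y]$ is a non-trivial element of $Z$ for suitable $x,y \in R$. So $n \le 4\nu(h)$. If $h$ does not normalize $L_i$, then $[h,x,y]=[x,y]$ for all $x,y \in L_i$. Every non-abelian simple group is $2$-generated and consists of commutators \cite{LOST}, so $n \le 8\nu(h)$. Otherwise $h$ normalizes but does not centralize some $L_i$ which is not large. Then some $[h,x]$ is a non-central element of $L_i$. In all cases $n \le O(\lambda)\nu(h)$.

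\smallskip
\noindent\underline{Case 2: $h \in D \setminus Z$.} On each large $L_i$, the element $h$ induces a permutation in $S_{m_i}$, and these permutations determine $hZ$. Let $\sigma \ge 2$ be the greatest number of points moved by one of them, and suppose that it is attained at $L_i$. At most $q^{1+\sigma\lambda}$ elements $h$ have a given value of $\sigma$.

If $\sigma<15$ we use $n \le 2m\nu(h)$. If $\sigma \ge 15$, choose a set $Y$ of at least $\sigma/3$ points which is disjoint from its image under $h$. For $x,y$ in the preimage of $\Alt(Y)$ in $L_i$ we have $[h,x,y] \equiv [x,y]$ modulo $Z(L_i)$. Now $\Alt(Y)$ is generated by two commutators, and $A_{m_i}$ is generated by at most $2m/|Y|$ conjugates of $\Alt(Y)$. Hence $n \le 48m\nu(h)/\sigma$. Either way, $\nu(h) \ge \sigma w/96$.

\smallskip
By (\ref{e:order}), there are absolute constants $c_1,c_2>0$ such that the proportion of vectors with non-trivial stabilizer is at most
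$$q^{\,c_1m\lambda^2-c_2mw/\lambda}+\sum_{\sigma \ge 2} q^{\,1+\sigma\lambda-\sigma w/96}.$$
If $w$ exceeds a suitable absolute constant $w_0$, this is less than $1/2$, and also $|U|=q^{mw/2} \ge 4|H|$. Then (1) holds.

Now assume that $w \le w_0$, and let $m_0$ be a sufficiently large absolute constant. If $m \le m_0$ then $|C:Z|$ is bounded by (\ref{e:order}). Choose $g$ with $H=C\langle g \rangle$. Then (2) holds with $B=Z\langle g \rangle$ and $W=U$.

If $m>m_0$ then exactly one component $L=L_i$ has $m_i=m$. It is normal in $H$, and $|C:ZL|$ is bounded by (\ref{e:order}). The non-trivial character degrees of $A_m$ and its double cover, other than $m-1$, grow at least quadratically in $m$ (see \cite{Ras}; the spin degrees grow exponentially). As $d_i \le w_0m/2$, we have $L \cong A_m$, and $U|_L$ is a sum of deleted permutation modules. Let $L_0=A_{m-1}$ and $W=U/[U,L_0] \neq 0$. Since $H=LN_H(L_0)$, we may choose $g \in N_H(L_0)$ with $H=C\langle g \rangle$. Then $B=L_0Z\langle g \rangle$ induces a metacyclic group on $W$, and $|H:B| \le m|C:ZL|=O(p)$. By Frobenius reciprocity the irreducible module $U$ embeds in $\Ind_B^H W$, so (2) holds.
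\end{proof}

We can now prove:

\begin{Thm}\label{t:depth}
There is an absolute constant $c_0$ such that $d(H,V) \le c_0$ for every $p$-solvable group $H$ and every $H$-module $V$. Hence $\beta_p(G) \le c_0$ for every $p$-solvable group $G$.
\end{Thm}

\begin{proof}
Let $t$ be an integer which serves in both Lemma \ref{l:subset} and Proposition \ref{p:primitive}. By Lemma \ref{l:small} and the definition of depth, it suffices to show that every irreducible module $U$ for a $p$-solvable group $H$ contains a vector $a$ such that $U|_{H_a}$ embeds in a direct sum of $2t$-small modules.

Write $U=\bigoplus_{\omega \in \Omega} U_\omega$, where $H$ permutes the summands transitively and each stabilizer $H_\omega$ acts primitively on $U_\omega$. In one summand choose vectors $v_0,v_1$ which lie in different orbits of its stabilizer. If Proposition \ref{p:primitive}(1) holds for the group induced on this summand, choose both orbits to be regular. Let $\Sigma \subseteq \Omega$ be given by Lemma \ref{l:subset}. Define $a=\sum a_\omega$, where $a_\omega \in U_\omega$ is an $H$-translate of $v_1$ if $\omega \in \Sigma$, and of $v_0$ otherwise.

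Then $K:=H_a$ stabilizes $\Sigma$. So $U|_K$ is a direct sum of modules $\Ind_{K_\omega}^K U_\omega$ with $|K:K_\omega| \le p^t$. If Proposition \ref{p:primitive}(1) holds, then $K_\omega$ acts trivially on $U_\omega$ because it fixes $a_\omega$. Otherwise $U_\omega$ embeds in a $t$-small $H_\omega$-module, whose restriction to $K_\omega$ is a direct sum of $t$-small modules. In both cases $a$ is as required. The last statement follows from Proposition \ref{p:transfer}.
\end{proof}

\section{Automorphisms of simple groups}\label{s:simple}

For positive integers $n$ and $b$, let $\Y(n,b)$ be the class of groups in which every non-abelian composition factor of order divisible by $p$ either has order at most $b$ or is a section of $\GL_n(k)$ for some finite field $k$. This class is closed under subgroups, quotients and extensions, and $\Y(1,1)$ is the class of $p$-solvable groups. A \textit{$p$-coset} of a non-abelian simple group $L$ is a coset of $L$ in $\Aut(L)$ which has $p$-power order.

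\begin{Lem}\label{l:lift}
Suppose that, for every non-abelian composition factor $L$ of $G$ of order divisible by $p$, every $p$-coset of $L$ contains a $p$-element $x$ with $C_L(x) \in \Y(n,b)$. Then $G$ has a $p$-element $u$ with $C_G(u) \in \Y(n,b)$.
\end{Lem}

\begin{proof}
Let $N$ be a minimal normal subgroup. By induction there is a $p$-element $u_0 \in G$ with $C_{G/N}(u_0N) \in \Y(n,b)$. We need a $p$-element $u \in u_0N$ with $C_N(u) \in \Y(n,b)$, so we may assume that $N$ is non-abelian of order divisible by $p$.

Choose one simple factor $L$ of $N$ from each $\langle u_0 \rangle$-orbit, and let $m$ be the length of that orbit. Replacing $u_0$ by $u_0l$ with $l \in L$ multiplies the automorphism which $u_0^m$ induces on $L$ by the inner automorphism $l$. So there is $u \in u_0N$ such that, for every chosen $L$, the power $u^m$ induces an element $x$ as in the hypothesis. Then $u$ is a $p$-element, and $C_N(u)$ is isomorphic to the product of the groups $C_L(x)$.
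\end{proof}

We fix notation for a simple group $L$ of Lie type in characteristic $r$, following \cite[Chapter 2]{GLS}. Let $\tG$ be the corresponding simply connected algebraic group, and let $x \mapsto \bar x$ be the map onto the adjoint group $\bG$. Let $F$ be a Steinberg endomorphism such that $L$ is the image of $\tG^F$. Steinberg endomorphisms and graph automorphisms are taken in standard form with respect to a fixed choice of root subgroups. The following is a version of Shintani descent.

\begin{Lem}\label{l:shintani}
Fix a $p$-coset of $L$. There exist a Steinberg endomorphism $F_0$, a graph automorphism $\gamma$ of order $1$ or $p$ commuting with $F_0$, and a $p$-element $z \in Z(\tG)$ such that:
\begin{itemize}
\item[(1)] $F=\gamma F_0^m$ for some power $m$ of $p$, and $z=1$ unless $p$ divides $|\bG^F:L|$;
\item[(2)] if $x \in \tG$ satisfies $F_0(x)=zx$, and $\tau:=\bar x\gamma$ is a $p$-element of $\bG \rtimes \langle \gamma \rangle$, then the coset contains a $p$-element $u$ such that $C_L(u)$ embeds in $C_{\bG}(\tau)^{F_0}$.
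\end{itemize}
\end{Lem}

\begin{proof}
We may replace the coset by a conjugate or by a power prime to $p$. By \cite[Section 2.5]{GLS} we may assume that it is $\delta\phi$, where $\delta \in \bG^F/L$ is a $p$-element, and $\phi$ is a standard endomorphism commuting with $F$ whose restriction to $L$ has $p$-power order.

The abelian group $\langle F,\phi \rangle$ of abstract automorphisms of $\bG$ has the form $\langle F_0 \rangle \times \Gamma$, with $F_0$ a Steinberg endomorphism and $\Gamma$ a $p$-group of graph automorphisms. Its quotient by $\langle F \rangle$ is a cyclic $p$-group, so is generated by $F_0$ or by some $\gamma_1 \in \Gamma$. In the second case we replace $F_0$ by $F\gamma_1$. We may thus assume that $\phi=F_0$ and $F=\gamma F_0^m$. The map $\bar h \mapsto h^{-1}F(h)$ identifies $\bG^F/L$ with a quotient of $Z(\tG)$. Let $z$ be a $p$-element representing $\delta^{-1}$, with $z=1$ if $\delta=1$. This gives (1).

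Given $x$ as in (2), use the Lang--Steinberg theorem to write $x=g^{-1}F(g)$. On $\bG$ we have $\bar g^{-1}F\bar g=\tau F_0^m$, and $F_0$ commutes with $\tau$. So $F_0$ acts on the fixed points of $\tau F_0^m$ as an automorphism with $m$th power $\tau^{-1}$ and with centralizer $C_{\bG}(\tau)^{F_0}$. Hence $u=\bar gF_0\bar g^{-1}$ restricts to a $p$-element of $\Aut(L)$ with the required centralizer. Finally $u=\bar h^{-1}F_0$, where $h=F_0(g)g^{-1}$, and
$$F(h)=F_0(gx)(gx)^{-1}=zh.$$
So $u$ lies in the coset $\delta F_0$.
\end{proof}

\begin{Lem}\label{l:easy}
Let $L$ be alternating of degree at least $7$, or of Lie type in characteristic $p$. Then every $p$-coset of $L$ contains a $p$-element $u$ such that $C_L(u)$ is $p$-solvable.
\end{Lem}

\begin{proof}
For $L=A_n$, write $n=\sum a_jp^j$ with $0 \le a_j<p$, and take a permutation with $a_j$ cycles of length $p^j$. Its centralizer in $S_n$ is $\prod C_{p^j} \wr S_{a_j}$, which is $p$-solvable. When $p=2$, splitting one cycle into two halves gives an element of the other coset. It has at most three cycles of each length, so its centralizer is solvable.

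In characteristic $p$ we have $z=1$ in Lemma \ref{l:shintani}. Choose an $F_0$-fixed element $x$ of the standard maximal unipotent subgroup whose coordinates at the simple roots have non-zero sum over every $\gamma$-orbit. When $F_0$ and $\gamma$ both permute an orbit non-trivially, this is possible by surjectivity of the field trace. Then $\tau^{|\gamma|}$ is regular unipotent, so $C_{\bG}(\tau)$ lies in a Borel subgroup.
\end{proof}

\begin{Lem}\label{l:classical}
Let $L$ be classical in characteristic $r \neq p$, with $\bG$ of rank at least $5$ and natural module of dimension $n$. Put $\mu=\min(p-1,\lceil n/(p-1) \rceil)$. Then every $p$-coset of $L$ contains a $p$-element $u$ with $C_L(u) \in \Y(4\mu+13,1)$.
\end{Lem}

\begin{proof}
When $r=2$ we regard type $B$ as type $C$. Apply Lemma \ref{l:shintani}. Here $|\gamma| \le 2$, and $F_0$ is a Frobenius map over a field $\FF_{q_0}$.

We begin with a construction for odd $p$. Let $I(V)$ be a general linear, unitary, symplectic or orthogonal group over $\FF_{q_0}$ with $\dim V \le n$. By \cite{Wei} there is a decomposition $V=V_0 \oplus V_1 \oplus \cdots \oplus V_h$, orthogonal if there is a form, such that $I(V_0)$ is a $p'$-group and a Sylow $p$-subgroup of $I(V)$ is a product of groups $C_{p^a} \wr C_p \wr \cdots \wr C_p$ acting on $V_1,\ldots,V_h$. Each number $j$ of wreath factors $C_p$ occurs for at most $p-1$ summands. The group with $j$ such factors contains an element whose eigenvalues are distinct primitive $p^{a+j}$th roots of unity, forming a single orbit of a subgroup of $(\mathbb{Z}/p^{a+j})^\times$. By taking powers we can replace this orbit by any other. For each $j$ we use the different orbits in rotation. Since there are at least $p-1$ primitive roots, we obtain a $p$-element $y \in I(V)$ with fixed space $V_0$ whose other eigenvalues have multiplicity at most $\mu$.

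\smallskip
\noindent\underline{Case 1: $p \nmid q_0^2-1$.} Then $p$ is odd and $p \nmid q_0^{2m}-1$, so $\gamma=1$ and $z=1$. Apply the construction to the natural module for $\tG^{F_0}$. The element $y$ lifts to a $p$-element $x \in \tG^{F_0}$. The simple factors of $C_{\bG}(\bar x)^\circ$ come from the classical groups on the eigenspaces of $y$, and the component group is abelian. As $I(V_0)$ is a $p'$-group, $C_{\bG}(\bar x)^{F_0} \in \Y(\mu,1)$.

\smallskip
\noindent\underline{Case 2: $p \mid q_0^2-1$.} In type $A$, put $k=\lfloor (n-1)/2 \rfloor$ and let $\bH \le \tG$ be the standard Levi subgroup of type $A_{k-1} \times A_{k-1}$ at the two ends of the diagram. In the other types, put $k=\lfloor n/2 \rfloor-2$ and let $\bH$ be the standard Levi subgroup of type $A_{k-1}$ on the first $k-1$ nodes. The root lattice of $\bH$ is a direct summand of the weight lattice of $\tG$, so $Z(\bH)$ is a torus. By the Lang--Steinberg theorem there is a $p$-element $t \in Z(\bH)$ with $F_0(t)=zt$.

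The fixed points in $[\bH,\bH]$ of the graph automorphisms of $\tG$ form a group $\mathbf{M} \cong \SL_k$, with $\mathbf{M}^{F_0}=\SL_k(q_0)$. This group has a $p$-element $y$ all of whose eigenvalues have multiplicity at most $\mu+2$. For odd $p$, apply the construction to $\GL_{k-1}(q_0)$, where $\dim V_0 \le 1$, and adjoin the inverse of the determinant. For $p=2$, write $k$ as a sum of distinct powers $2^j$ and take characteristic polynomial $\prod (X^{2^j}+1)$, with $X+1$ replaced by $X-1$ if $k$ is odd.

Now $x=ty$ satisfies the conditions of Lemma \ref{l:shintani}(2), and $(x\gamma)^{|\gamma|}=t'y^{|\gamma|}$ with $t' \in Z(\bH)$. Under $\bH$, the natural module is the sum of two summands of dimension $k$, on each of which $t'$ is scalar, and a summand of dimension at most $5$. The eigenspaces of $t'y^{|\gamma|}$ therefore have dimension at most $4(\mu+2)+5$, and we conclude as in Case 1.
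\end{proof}

\begin{Lem}\label{l:descend}
Let $L$ be of Lie type in characteristic $r \neq p$, with $p$ dividing $|L|$. Suppose that $L$ has a non-trivial projective representation of degree at most $n$ in characteristic $r$. Then every $p$-coset of $L$ contains a $p$-element $u$ with $C_L(u) \in \Y(n-1,1)$.
\end{Lem}

\begin{proof}
By Steinberg's restriction theorem, $\bG$ embeds as an abstract group in $\PGL_n(\overline{\FF}_r)$. Apply Lemma \ref{l:shintani}, and choose a $p$-element $t$ of the standard maximal torus with $F_0(t)=zt$. The $p$-element $\tau_0=\bar t\gamma$ normalizes the image $L_0$ of $\tG^{F_0}$ in $\bG$, and hence some Sylow $p$-subgroup $P$ of $L_0$. Every $\tau \in P\tau_0$ is admissible in Lemma \ref{l:shintani}(2).

If $|\gamma|=3$ then $\bG$ has type $D_4$ and $n \ge 8$. The simple factors of $C_{\bG}(\tau_0)^\circ$ have rank at most $2$, so $C_{\bG}(\tau_0)^{F_0} \in \Y(7,1)$.

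Otherwise we can choose $\tau$ with $s:=\tau^{|\gamma|} \neq 1$. Indeed, $F_0$ acts on $\bG^F$ as a $p$-element, so $p$ divides $|\bG^{F_0}|$. Every prime dividing $|\bG^{F_0}|$ divides $|L_0|$, so $P \neq 1$. This settles the case $\gamma=1$. If $|\gamma|=2$, then $p=2$, $r$ is odd and $\bG$ is simply laced of rank at least $2$, so $P$ is non-abelian. If every element of $P\tau_0$ had square $1$, then $\tau_0$ would invert $P$, which is impossible.

The element $s \in \bG$ lifts to a non-scalar semisimple matrix. Its centralizer in $\PGL_n$ has a normal subgroup with cyclic quotient which is the image of a product of groups $\GL_{n_i}$ with $n_i<n$. Hence $C_{\bG}(\tau)^{F_0} \in \Y(n-1,1)$.
\end{proof}

\begin{Prop}\label{p:tosolv}
There is an absolute constant $c_0'$ such that every finite group has a set of at most $c_0'$ commuting $p$-elements whose centralizer is $p$-solvable.
\end{Prop}

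\begin{proof}
We apply Lemma \ref{l:lift} repeatedly, each time to the centralizer obtained at the previous step. We use the theorem of Feit and Tits \cite{FT} in the following form: a non-abelian simple section of $\GL_N(k)$ has a non-trivial projective representation of degree at most $N$ over some field.

By the classification, there is an absolute constant $n_1 \ge 13$ such that $\Y(n_1,1)$ contains every simple group not covered by Lemma \ref{l:easy} or Lemma \ref{l:classical}. For these groups any $p$-element of a $p$-coset will do. Since $\mu<p$ in Lemma \ref{l:classical}, one step takes an arbitrary group into $\Y(n_1+4p,1)$.

Let $L$ be as in Lemma \ref{l:classical}, and suppose that it is a section of $\GL_{n_1+4p}(k)$. Then $n \le 2(n_1+4p)$ by the lower bounds on degrees in \cite[Sections 5.3 and 5.4]{KL}, so $\mu \le 2n_1+16$. A second step therefore takes us into $\Y(n_2,1)$ for an absolute constant $n_2$.

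By the same bounds, there is an absolute constant $b$ with the following property. If a simple group of order greater than $b$ has a non-trivial projective representation of degree at most $n_2$, then it is of Lie type and the representation is in its defining characteristic. By Lemmas \ref{l:easy} and \ref{l:descend}, one step takes $\Y(n,b)$ into $\Y(n-1,b)$ whenever $2 \le n \le n_2$.

Finally, if $p$ divides $|L|$ then every $p$-coset of $L$ contains a non-trivial $p$-element, whose centralizer in $L$ is proper. So one step takes $\Y(1,b')$ into $\Y(1,b'-1)$ for each $b' \ge 2$. We reach $\Y(1,1)$ after at most $n_2+b$ steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By (\ref{e:step}), Proposition \ref{p:tosolv} and Theorem \ref{t:depth}, we may take $c=c_0+c_0'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:constrained}]
Let $A$ be an abelian $p$-subgroup of rank at most $c$ such that $C_G(A)$ has a normal $p$-complement $K$. Then $K$ centralizes $C_{O_p(G)}(A)$, which is a normal $p$-subgroup of $C_G(A)$. By Thompson's $A \times B$ lemma, $K$ centralizes $O_p(G)$. Hence $K=1$.
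\end{proof}

\begin{thebibliography}{LOST10}

\bibitem[Cam86]{Cam} P.~J. Cameron, \emph{Regular orbits of permutation groups on the power set}, Discrete Math. \textbf{62} (1986), 307--309.

\bibitem[FT78]{FT} W. Feit and J. Tits, \emph{Projective representations of minimum degree of group extensions}, Canad. J. Math. \textbf{30} (1978), 1092--1102.

\bibitem[GM98]{GM} D. Gluck and K. Magaard, \emph{Base sizes and regular orbits for coprime affine permutation groups}, J. London Math. Soc. (2) \textbf{58} (1998), 603--618.

\bibitem[GLS98]{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem[Gro65]{Gro} F. Gross, \emph{The $2$-length of a finite solvable group}, Pacific J. Math. \textbf{15} (1965), 1221--1237.

\bibitem[GS03]{GS} R.~M. Guralnick and J. Saxl, \emph{Generation of finite almost simple groups by conjugates}, J. Algebra \textbf{268} (2003), 519--571.

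\bibitem[HM16]{HM} Z. Halasi and A. Mar\'oti, \emph{The minimal base size for a $p$-solvable linear group}, Proc. Amer. Math. Soc. \textbf{144} (2016), 3231--3242.

\bibitem[HP16]{HP} Z. Halasi and K. Podoski, \emph{Every coprime linear group admits a base of size two}, Trans. Amer. Math. Soc. \textbf{368} (2016), 5857--5887; arXiv:1212.0199.

\bibitem[HH56]{HH} P. Hall and G. Higman, \emph{On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem}, Proc. London Math. Soc. (3) \textbf{6} (1956), 1--42.

\bibitem[KL90]{KL} P. Kleidman and M. Liebeck, \emph{The subgroup structure of the finite classical groups}, Cambridge Univ. Press, 1990.

\bibitem[LS74]{LaS} V. Landazuri and G.~M. Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra \textbf{32} (1974), 418--443.

\bibitem[LOST10]{LOST} M.~W. Liebeck, E.~A. O'Brien, A. Shalev and P.~H. Tiep, \emph{The Ore conjecture}, J. Eur. Math. Soc. \textbf{12} (2010), 939--1008.

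\bibitem[LS02]{LSh} M.~W. Liebeck and A. Shalev, \emph{Bases of primitive linear groups}, J. Algebra \textbf{252} (2002), 95--113.

\bibitem[Mar02]{Mar} A. Mar\'oti, \emph{On the orders of primitive groups}, J. Algebra \textbf{258} (2002), 631--640.

\bibitem[Ras77]{Ras} R. Rasala, \emph{On the minimal degrees of characters of $S_n$}, J. Algebra \textbf{45} (1977), 132--181.

\bibitem[RV04]{RV} A. Ruiz and A. Viruel, \emph{The classification of $p$-local finite groups over the extraspecial group of order $p^3$ and exponent $p$}, Math. Z. \textbf{248} (2004), 45--65.

\bibitem[Sam21]{Sam} B. Sambale, \emph{Generalized bases of finite groups}, Arch. Math. \textbf{117} (2021), 9--18; arXiv:2103.04040.

\bibitem[Wei55]{Wei} A.~J. Weir, \emph{Sylow $p$-subgroups of the classical groups over finite fields with characteristic prime to $p$}, Proc. Amer. Math. Soc. \textbf{6} (1955), 529--533.

\end{thebibliography}
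\end{document}
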